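\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newtheorem{thm}{}[section]

\title{Trees and linear anticomplete pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl proved that if a graph on $n\ge 2$ vertices has no induced copy of a fixed forest, then it has a vertex of degree linear in $n$, or two disjoint sets of size linear in $n$ with no edge between them. Their theorem implies the Erd\H{o}s-Hajnal property for graphs that exclude a forest and its complement. We give a short proof of the theorem, using no outside result except Ramsey's theorem. The main step of the original proof is replaced by a greedy choice in a digraph whose vertices are binomial trees.
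\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A {\em copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is {\em $H$-free} if it has none. Two disjoint sets of vertices are {\em anticomplete} if no edge joins them. They form a {\em pure pair} if they are anticomplete in $G$ or in its complement $\overline{G}$.

The background to this paper is a problem of Erd\H{o}s and Hajnal~\cite{EH}:

\begin{thm}\label{EHconj}
{\bf Conjecture: }To each graph $H$ there corresponds $c>0$ such that all $H$-free graphs $G$ have a clique or stable set with at least $|G|^c$ vertices.
\end{thm}

In a hereditary class of graphs, a bound of this kind holds whenever all members with at least two vertices have pure pairs of linear size~\cite{APPRS,FP}. When the class is defined by finitely many excluded induced subgraphs, random graphs of large girth show that such pairs can be guaranteed only if a forest and the complement of a forest are both excluded. Bousquet, Lagoutte and Thomass\'e~\cite{BLT} showed that it suffices to exclude a path and its complement. Larger families of trees were handled by Choromanski, Falik, Liebenau, Patel and Pilipczuk~\cite{hooks}, and by Liebenau, Pilipczuk, Seymour and Spirkl~\cite{cats}. Then Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} settled the general case, which Liebenau and Pilipczuk had conjectured:

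\begin{thm}\label{symm}
Let $H$ be a forest. Then there is $\eps>0$ such that, if $|G|\ge 2$ and both $G$ and $\overline{G}$ are $H$-free, then $G$ has a pure pair of sets each of size at least $\eps|G|$.
\end{thm}

A theorem of R\"odl~\cite{rodl} reduces \ref{symm} to the following, as explained in~\cite{cats}. This is the main theorem of~\cite{CSSS}, and the one that we prove here.

\begin{thm}\label{main}
Let $H$ be a forest. Then there is $\eps>0$ such that every $H$-free graph $G$ with $|G|\ge 2$ has
\begin{itemize}
\item a vertex with at least $\eps|G|$ neighbours; or
\item two anticomplete sets of vertices, each of size at least $\eps|G|$.
\end{itemize}
\end{thm}

The theorem remains a working tool; it is used, for instance, in Nguyen's recent proof of \ref{EHconj} for paths~\cite{nguyen}. As far as we know, the only earlier argument that covers all forests is the one in~\cite{CSSS}, which Scott, Seymour and Spirkl~\cite{pure4} adapted to bipartite graphs.

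Our proof keeps the setting of~\cite{CSSS}. From that paper come blockades and rainbow copies, and the preprocessing by shrinking and Ramsey's theorem. So do the ideas of packing many disjoint trees rooted at their first or last vertex, and of adding a leaf from a set that has neighbours in only one of several prescribed sets. Everything we need from there is reproved below.

What is new is the central step, \ref{use}. It replaces both theorem 3.1 of~\cite{CSSS} and the reduction to that theorem. We need no concave blockades, no anchored minors, no random ordering and no analysis of types of attachment. One sequence of trees takes the place of the four families used there, and the preprocessing is done only once.

\section{Blockades, and an outline of the argument}

For us, a {\em blockade} in $G$ is a sequence $\cB=(B_1,\ldots,B_k)$ of pairwise disjoint nonempty subsets of $V(G)$, all of the same size. These sets are its {\em blocks}, their common size is its {\em width}, and $k$ is its {\em length}. A {\em minor} of $\cB$ is a blockade $(A_1,\ldots,A_\ell)$ with $A_h\subseteq B_{i_h}$ for each $h$, where $i_1<\cdots<i_\ell$. An induced subgraph is {\em $\cB$-rainbow} if its vertices all lie in blocks, no two in the same one.

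Let $\gamma>0$. A blockade $\cB$ of width $w$ is {\em $\gamma$-coherent} if for all distinct $i,j$:
\begin{itemize}
\item every vertex of $B_i$ has fewer than $\gamma w$ neighbours in $B_j$; and
\item whenever $A\subseteq B_i$ and $A'\subseteq B_j$ have size at least $\gamma w$, some edge joins $A$ and $A'$.
\end{itemize}
As in~\cite{CSSS}, we obtain \ref{main} from a rainbow version:

\begin{thm}\label{rainbow}
For every tree $H$ there are an integer $K\ge 1$ and $0<\gamma\le 1$ such that, if $\cB$ is a $\gamma$-coherent blockade of length $K$ in a graph, then there is a $\cB$-rainbow copy of $H$.
\end{thm}

An {\em ordered graph} is a graph with a linear order on its vertices. Let $J$ be an ordered graph with vertices $v_1<\cdots<v_p$, let $I=\{i_1<\cdots<i_p\}$ be a set of integers, and let $A_i\;(i\in I)$ be disjoint subsets of $V(G)$. A {\em copy of $J$ along $(A_i:i\in I)$} is an induced subgraph with vertices $x_1,\ldots,x_p$, where $x_h\in A_{i_h}$ for each $h$ and the map $v_h\mapsto x_h$ is an isomorphism. We say that $J$ {\em occurs} in $\cB$ if there is a copy of $J$ along $(B_i:i\in I)$ for some $I$.

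Let $\tau\ge 1$ be an integer and $0<\kappa\le 1$. A blockade $\cB=(B_1,\ldots,B_k)$ of width $w$ is {\em $(\kappa,\tau)$-homogeneous} if the following holds for every ordered graph $J$ with $|J|\le\tau$ that occurs in $\cB$:
\begin{quote}
for every $I\subseteq\{1,\ldots,k\}$ with $|I|=|J|$, and all sets $A_i\subseteq B_i$ with $|A_i|\ge\kappa w$ $(i\in I)$, there is a copy of $J$ along $(A_i:i\in I)$.
\end{quote}
This combines the support-uniformity and support-invariance of~\cite{CSSS}. Coherence and homogeneity are both preserved when the order of the blocks is reversed.

Here is the plan. It is easy to pass to a homogeneous minor, and we do so in section \ref{sec:produce}. So suppose that $\cB$ is coherent and homogeneous, and that $H$ is a smallest tree with no rainbow copy. Take the largest binomial tree that occurs with its root first, and the largest that occurs with its root last. Almost fill the blocks near the left end with roots of disjoint copies of the former, and those near the right end with roots of disjoint copies of the latter. Keep all the non-root vertices in the middle blocks.

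Two of these trees that use different blocks cannot be joined only at their roots, since that would produce a larger binomial tree. So whenever two of them are joined, one has a neighbour among the non-root vertices of the other. A greedy choice then gives a set $Y$ with many neighbours in some middle block, and many non-neighbours in several blocks on each side of it. By homogeneity we can place $H$ minus a leaf so that the vertex that needs the leaf is the only one with a neighbour in $Y$. This gives a rainbow copy of $H$.

\section{Using homogeneity}\label{sec:use}

The {\em binomial trees} (see~\cite{vuillemin}) are the rooted trees $T_0,T_1,\ldots$ defined as follows. The tree $T_0$ has one vertex. To make $T_{s+1}$, take two disjoint copies of $T_s$, join their roots by an edge, and let either end of this edge be the new root. The two choices give isomorphic rooted trees, and this symmetry is the reason for using them. Note that $|T_s|=2^s$, and $T_s$ includes each earlier binomial tree as a subtree with the same root.

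\begin{thm}\label{binomial}
Every rooted tree with at most $s+1$ vertices has a copy in $T_s$, with the same root as $T_s$.
\end{thm}
\Proof
We use induction on $s$, and may assume that the tree has an edge. Delete an edge incident with the root. This leaves two trees, each with at most $s$ vertices, which we root at the ends of the deleted edge. Embed them in the two copies of $T_{s-1}$ that form $T_s$. This proves \ref{binomial}.~\bbox

Our digraphs have no loops or parallel arcs, but may have arcs in both directions between two vertices. Two vertices are {\em neighbours} if there is an arc between them in either direction. For a set $X$ of vertices, $N(X)$ is the set of all vertices with a neighbour in $X$, and $N^+(X)\subseteq N(X)$ is the set of heads of arcs with tail in $X$.

The next lemma is a truncated form of a known greedy argument, which finds a stable set dominating half of a digraph; see Spiro~\cite[Lemma 4.2(b)]{spiro}. A related maximal choice appears in the proof of theorem 3.1 of~\cite{CSSS}.

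\begin{thm}\label{greedy}
Let $m>0$, and let $D$ be a digraph in which every vertex has at most $m$ neighbours. Suppose that deleting any set of at most $2m$ vertices from $D$ leaves at least one arc. Then there is $X\subseteq V(D)$ with $|N(X)|\le 2m$ and $|N^+(X)|\ge m/2$.
\end{thm}
\Proof
Choose $X\subseteq V(D)$ maximal such that
$$|N(X)|\le 2m\quad\text{and}\quad |N(X)|\le 2|N^+(X)|.$$
(The empty set satisfies both.) The digraph $D'=D\setminus N(X)$ has an arc, and its outdegrees and indegrees have the same sum. So some vertex $x$ that is not isolated in $D'$ has outdegree $d$ and indegree at most $d$ in $D'$, for some $d$. Since $x$ has a neighbour outside $N(X)$, it is not in $X$.

Adding $x$ to $X$ increases $|N(X)|$ by at most $2d$, and increases $|N^+(X)|$ by at least $d$. Thus the second inequality is preserved, and so the first must fail. As $x$ has at most $m$ neighbours, it follows that $|N(X)|>m$, and hence $|N^+(X)|>m/2$. This proves \ref{greedy}.~\bbox

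Now we come to the central step.

\begin{thm}\label{use}
Let $t\ge 1$ be an integer, and let $\tau=2^t$, $k=2t\tau$ and $\kappa=1/(8k^2)$. Let $\cB$ be a $\kappa$-coherent, $(\kappa,\tau)$-homogeneous blockade of length $k$ in a graph $G$. Then every tree with at most $t$ vertices has a $\cB$-rainbow copy.
\end{thm}
\Proof
Let $\cB=(B_1,\ldots,B_k)$, with width $w$. Suppose that the statement is false, and let $H$ be a smallest tree with no $\cB$-rainbow copy. Thus $2\le|H|\le t$.

Let $a$ be maximum such that some ordering of $T_a$ with the root first occurs in $\cB$. Let $b$ be maximum such that some ordering of $T_b$ with the root last occurs in $\cB$. These exist because $T_0$ occurs, and $a,b<t$ by \ref{binomial}. Reversing $\cB$ if necessary, we may assume that $a\le b$.

Let $L=\{1,\ldots,t\}$ and $R=\{k-t+1,\ldots,k\}$, and call the other $2t(\tau-1)$ indices {\em middle}. For $r\in L$, let $J_r$ be an ordering of $T_a$ with the root first that occurs in $\cB$. For $r\in R$, let $J_r$ be an ordering of $T_b$ with the root last that occurs in $\cB$. Since each $|J_r|\le\tau$, we can choose pairwise disjoint sets $I_r\;(r\in L\cup R)$, where $I_r$ consists of $r$ and $|J_r|-1$ middle indices.

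For each $r\in L\cup R$, let $\cF_r$ be a maximal family of vertex-disjoint copies of $J_r$ along $(B_i:i\in I_r)$. Each member of $\cF_r$ has its root in $B_r$, and its other vertices in middle blocks. The family leaves exactly $w-|\cF_r|$ vertices unused in each $B_i$ with $i\in I_r$. By homogeneity and maximality this number is less than $\kappa w$, and so
$$|\cF_r|\ge 3w/4.$$

Let $D$ be the digraph whose vertices are the members of all these families, with an arc from $F$ to $F'$ when $F,F'$ belong to different families and some non-root vertex of $F'$ has a neighbour in $V(F)$. Note that the vertices of $D$ are pairwise vertex-disjoint subgraphs of $G$.

\bigskip
\noindent(1) {\em If $F,F'$ belong to different families, and some edge of $G$ joins $V(F)$ and $V(F')$, then $F,F'$ are neighbours in $D$.}

\bigskip
\noindent
Suppose not. Then the only edge between $V(F)$ and $V(F')$ joins the two roots, and so $V(F)\cup V(F')$ induces a $\cB$-rainbow tree. Let $F\in\cF_r$ and $F'\in\cF_{r'}$, where we may assume that $r<r'$.

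If $r\in L$, then the root of $F$ is the first vertex of this tree. Moreover $F$ is a copy of $T_a$, and since $a\le b$, the tree $F'$ includes a copy of $T_a$ with the same root as $F'$. Hence $T_{a+1}$ occurs with its root first, contrary to the choice of $a$. If $r\in R$, then also $r'\in R$. Now the tree is a copy of $T_{b+1}$ with its root last, contrary to the choice of $b$. This proves (1).

\bigskip
\noindent(2) {\em There is $X\subseteq V(D)$ with $|N(X)|\le w/2$ and $|N^+(X)|\ge w/8$.}

\bigskip
\noindent
We check the hypotheses of \ref{greedy} with $m=w/4$. Each $F\in V(D)$ has at most $\tau$ vertices, and each of them has fewer than $\kappa w$ neighbours in every block except its own. Since different families use different blocks, $F$ has at most $\tau k\kappa w\le w/4$ neighbours in $D$.

If we delete at most $w/2$ vertices from $D$, then at least $w/4\ge\kappa w$ members of each of $\cF_1,\cF_k$ remain. By coherence, the root of a remaining member of $\cF_1$ is adjacent to the root of a remaining member of $\cF_k$. So by (1) an arc remains. This proves (2).

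\bigskip
For each $F'\in N^+(X)$, choose $F\in X$ with an arc to $F'$, and a non-root vertex $x$ of $F'$ with a neighbour in $V(F)$. Label $F'$ with the pair $(r,j)$ such that $F\in\cF_r$ and $x\in B_j$. Then $j$ is a middle index and $j\notin I_r$. There are at most $k^2$ labels, so some label $(r,j)$ is used at least $w/(8k^2)=\kappa w$ times. Fix this label, and define:
\begin{itemize}
\item $Y$ is the union of the sets $V(F)$ with $F\in X\cap\cF_r$;
\item $A_j$ is the set of vertices of $B_j$ with a neighbour in $Y$; and
\item for $i\in(L\cup R)\setminus\{r\}$, $A_i$ is the set of roots of the members of $\cF_i\setminus N(X)$.
\end{itemize}
Thus $|A_j|\ge\kappa w$. For each $i\in(L\cup R)\setminus\{r\}$ we have $|A_i|\ge w/4\ge\kappa w$ by (2), and $A_i$ is anticomplete to $Y$ by (1).

Let $v$ be a leaf of $H$, with neighbour $u$. By the minimality of $H$, some ordering $J$ of $H\setminus\{v\}$ occurs in $\cB$; and $|J|<t\le\tau$. Each of $L\setminus\{r\}$ and $R\setminus\{r\}$ has at least $t-1$ members. So there is a set $I\subseteq(L\cup R\cup\{j\})\setminus\{r\}$ of size $|J|$, containing $j$, such that $j$ has the same position in $I$ as $u$ has in $J$.

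By homogeneity, there is a copy of $J$ along $(A_i:i\in I)$. Its vertex corresponding to $u$ lies in $A_j$, and so has a neighbour $y\in Y$. Its other vertices have no neighbour in $Y$. The block containing $y$ has its index in $I_r$, which is disjoint from $I$. Thus adding $y$ gives a $\cB$-rainbow copy of $H$, a contradiction. This proves \ref{use}.~\bbox

\section{Producing homogeneity}\label{sec:produce}

It remains to find a homogeneous minor. We use Ramsey's theorem~\cite{ramsey} in the following form.

\begin{thm}\label{ramsey}
For all integers $k,\tau,q\ge 1$ there is an integer $K\ge k$ with the following property. If the subsets of $\{1,\ldots,K\}$ of size at most $\tau$ are coloured with $q$ colours, then there is a $k$-element set $S\subseteq\{1,\ldots,K\}$ such that, for each $p\le\tau$, all $p$-element subsets of $S$ have the same colour.
\end{thm}

The next result and its proof are essentially 4.1--4.3 of~\cite{CSSS}.

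\begin{thm}\label{produce}
For all integers $k,\tau\ge 1$ and all $0<\kappa\le 1$, there are an integer $K\ge 1$ and $0<c\le 1$ such that every blockade of length $K$ and width $W$ has a $(\kappa,\tau)$-homogeneous minor of length $k$ and width at least $cW$.
\end{thm}
\Proof
Let $\cJ$ be the finite set of ordered graphs with at most $\tau$ vertices, taken up to isomorphism. Choose $K$ as in \ref{ramsey} with $q=2^{|\cJ|}$, and let $M=2^K|\cJ|$ and $c=\kappa^M$.

Let $\cB$ be a blockade of length $K$ and width $W$. For a minor $\cA=(A_1,\ldots,A_K)$ of $\cB$ of length $K$, the {\em type} of a set $I\subseteq\{1,\ldots,K\}$ is the set of all $J\in\cJ$ with $|J|=|I|$ that have a copy along $(A_i:i\in I)$. The {\em cost} of $\cA$ is the sum over all $I$ of the size of the type of $I$, so it lies between $0$ and $M$. Choose an integer $s\ge 0$, as large as possible, such that some such $\cA$ has width $w\ge\kappa^sW$ and cost at most $M-s$; and fix this $\cA$. Then $s\le M$, and so $w\ge cW$.

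Let $J$ belong to the type of $I$, and let $A_i'\subseteq A_i$ with $|A_i'|\ge\kappa w$ for each $i\in I$. We claim that there is a copy of $J$ along $(A_i':i\in I)$. If not, put $A_i'=A_i$ for $i\notin I$, and trim every $A_i'$ to exactly $\lceil\kappa w\rceil$ vertices. No type gains a member, and the type of $I$ loses $J$. So the resulting minor has width at least $\kappa^{s+1}W$ and cost at most $M-s-1$, contrary to the choice of $s$.

Now colour each set of size at most $\tau$ with its type, and let $S$ be as in \ref{ramsey}. If $J\in\cJ$ occurs in the blockade $(A_i:i\in S)$, then $J$ belongs to the type of every $|J|$-element subset of $S$. By the claim, this blockade is $(\kappa,\tau)$-homogeneous. This proves \ref{produce}.~\bbox

We can now prove \ref{rainbow}, which we repeat for convenience:

\begin{thm}\label{rainbow2}
For every tree $H$ there are an integer $K\ge 1$ and $0<\gamma\le 1$ such that, if $\cB$ is a $\gamma$-coherent blockade of length $K$ in a graph, then there is a $\cB$-rainbow copy of $H$.
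\end{thm}
\Proof
Let $t=|H|$, and let $\tau,k,\kappa$ be as in \ref{use}. Let $K,c$ be given by \ref{produce}, and put $\gamma=c\kappa$. If $\cB$ is a $\gamma$-coherent blockade of length $K$ and width $W$, then it has a $(\kappa,\tau)$-homogeneous minor $\cA$ of length $k$ and width $w\ge cW$. Since $\kappa w\ge\gamma W$, this minor is $\kappa$-coherent. By \ref{use} there is an $\cA$-rainbow copy of $H$, and it is also $\cB$-rainbow. This proves \ref{rainbow2}.~\bbox

Lastly we deduce \ref{main}, in the following equivalent form:

\begin{thm}\label{main2}
Let $H$ be a forest. Then there is $\eps>0$ with the following property. If $G$ is a graph with $n\ge 2$ vertices, with maximum degree less than $\eps n$, and with no two anticomplete sets each of size at least $\eps n$, then $G$ has a copy of $H$.
\end{thm}
\Proof
By adding a vertex with one neighbour in each component, we may assume that $H$ is a tree. Let $K,\gamma$ be as in \ref{rainbow2}, let $\eps=\gamma/(2K)$, and let $G$ be as in the statement.

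If $\eps n\le 1$, then $G$ has no edges, and any two vertices give anticomplete sets of size at least $\eps n$, which is impossible. So $n>1/\eps\ge 2K$. Let $W=\lfloor n/K\rfloor$; then $W\ge n/(2K)$, and so $\gamma W\ge\eps n$. Consequently any $K$ disjoint subsets of $V(G)$ of size $W$ form a $\gamma$-coherent blockade, and \ref{rainbow2} gives a copy of $H$. This proves \ref{main2}.~\bbox

\section{Remarks}

We end with two comments on the method. First, the constants in \ref{use} are only exponential in $t$, and exponential length cannot be avoided in \ref{rainbow}. Indeed, Scott, Seymour and Spirkl~\cite{pure9} constructed, for all $s\ge 2$ and $\gamma>0$, a $\gamma$-coherent blockade of length $2^{s-1}$ with no rainbow copy of the star $K_{1,s}$. Our final value of $\eps$ is nevertheless tiny, because \ref{produce} applies Ramsey's theorem to sets of size up to $2^t$.

Second, the authors of~\cite{CSSS} point out that their proof does not seem to allow cardinality to be replaced by a general subadditive measure, such as chromatic number. The same obstacle is present here: the lower bound on $|\cF_r|$ depends on each tree taking exactly one vertex from each of its blocks.

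\end{document}
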